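\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=1ex,leftmargin=2em,label={\rm(\roman*)}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}

\title{Equidissections of polytopes are governed by their vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Monsky, every dissection of a square into triangles of equal area has an even number of pieces. We find the exact divisibility law for every polytope with rational vertices, in every dimension: the possible numbers of pieces are all but finitely many multiples of an integer given by an explicit formula. We also show that Monsky's theorem on centrally symmetric polygons extends to dimension $d$ if and only if $d$ is even. Both results come from a property of arbitrary real polytopes: when volumes are measured by a non-archimedean valuation, additional vertices never help to make the pieces smaller.
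\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$. By a \emph{polytope} we mean a set $P\subseteq\R^d$ which is homeomorphic to a closed $d$-ball and is the union of a finite geometric simplicial complex $\Delta$. We fix $\Delta$ and write $S$ for its set of vertices. If $P$ is convex, or if $d=2$, we choose $\Delta$ so that $S$ is the set of vertices of $P$ in the usual sense. A \emph{dissection} of $P$ is a finite set of $d$-simplices with disjoint interiors and with union $P$. Its \emph{size} is the number of simplices, and it is an \emph{equidissection} if they all have the same volume. We normalize the volume $\Vol$ so that the simplex with vertices $x_0,\dots,x_d$ has volume $|\omega(x_0,\dots,x_d)|$, where
\[
\omega(x_0,\dots,x_d)=\det(x_1-x_0,\dots,x_d-x_0).
\]

A \emph{vertex decomposition} of $P$ is a set $D$ of simplices with vertices in $S$, possibly degenerate, of the following kind.
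\begin{enumerate}
\item For $d=2$, let $x_1,\dots,x_n$ be the vertices of $P$ in cyclic order. Then $D$ consists of the triangles $x_ix_jx_k$, where $ijk$ runs over a triangulation by diagonals of a convex polygon with vertices $1,\dots,n$.
\item For $d\geq 3$, we require the indicator function $\one_P$ to be equal, almost everywhere, to an integer linear combination of the functions $\one_T$ with $T\in D$.
\end{enumerate}
The simplices of $D$ may overlap and need not lie in $P$. There are only finitely many vertex decompositions.

Let $\nu$ be any valuation of the field $\R$, with values in an ordered abelian group; an example is an extension of the $p$-adic valuation $\nu_p$. The \emph{weight} of a finite set of simplices $D$ is
\[
w(D)=\min_{T\in D}\nu(\Vol T).
\]
This paper rests on the fact that the best possible weight can be read off from the vertices.

\begin{theorem}\label{ThmWeight}
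For every polytope $P\subseteq\R^d$ and every valuation $\nu$, there is a dissection of $P$ of maximal weight. Its weight equals the maximal weight of a vertex decomposition of $P$.
\end{theorem}

Valuations have been the main tool for studying equidissections since Monsky (\cite{Mon70}) showed that every equidissection of a square has even size. The size is divisible by $d!$ for the $d$-cube (Mead, \cite{Mea79}) and by $n$ for the regular $n$-gon with $n\geq5$ (Kasimatis, \cite{Kas89}). It is even for centrally symmetric polygons (Monsky, \cite{Mon90}). Stein (\cite{Ste00}) conjectured that it is even whenever the side vectors of the polygon in each direction add up to zero. Rudenko (\cite{Rud14}), from whom we borrow the notion of weight, proved this for rational dissections, and Krachun (\cite{Kra26}) recently proved it in general.

Each of these results treats a particular class of shapes, while Theorem~\ref{ThmWeight} gives the sharp bound on the weight for all shapes. For a square, both vertex decompositions consist of two halves, and we recover Monsky's theorem. For a regular $n$-gon, every vertex decomposition has a triangle on three consecutive vertices. Its relative area is $4\sin^2(\pi/n)/n$, which yields the theorem of Kasimatis. For a trapezoid, the bound corresponds to an integrality theorem of Abrams and Pommersheim (\cite{AP24}).

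The general problem, studied by Kasimatis and Stein (\cite{KS90}), is to find all sizes of equidissections of a given polytope. We solve it for \emph{rational} polytopes, that is, when $S\subseteq\Q^d$. For a vertex decomposition $D$ of such a polytope, let $n(D)$ be the least common denominator of the fractions $\Vol T/\Vol P$ with $T\in D$, and put
\[
n(P)=\gcd\{\,n(D)\ :\ D\text{ is a vertex decomposition of }P\,\}.
\]

\begin{theorem}[Equidissections of rational polytopes]\label{ThmSpectrum}
Let $P\subseteq\R^d$ be a rational polytope. The size of every equidissection of $P$, with arbitrary real vertices, is divisible by $n(P)$. Conversely, every sufficiently large multiple of $n(P)$ is the size of an equidissection of $P$ with rational vertices.
\end{theorem}

In particular, $P$ has an equidissection of odd size if and only if one of the numbers $n(D)$ is odd. If the two diagonals of a convex quadrilateral cut off rational fractions $\alpha$ and $\beta$ of its area, then $n(P)$ is the greatest common divisor of the denominators of $\alpha$ and $\beta$. The case $\alpha=1/2$, $\beta=1/3$ shows that small multiples of $n(P)$ can be missing. The proof gives an algorithm which lists the missing ones. For polytopes with irrational vertices, Theorem~\ref{ThmWeight} still restricts the sizes, but we do not claim a converse.

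The same method settles the case of central symmetry, with no assumption on the coordinates.

\begin{theorem}[Centrally symmetric polytopes]\label{ThmSymmetric}
If $d$ is even, every equidissection of a centrally symmetric polytope in $\R^d$ has even size. If $d$ is odd, some convex centrally symmetric polytope in $\R^d$ has an equidissection of odd size.
\end{theorem}

All three theorems are proved by means of a simplicial complex whose faces are the sets of points spanning only simplices of large valuation. We show that a cycle of dimension $d-1$ which bounds in this complex already bounds on its own vertices. In the other direction, we turn a contraction of $\partial P$ in the complex into a dissection by an approximation argument. The use of a complex attached to a valuation, and the removal of vertices one at a time, are inspired by the proofs of the bellows conjecture by Connelly, Sabitov and Walz (\cite{CSW97}) and by Gaifullin (\cite{Gai14}), where edge lengths play the role of our volumes. A precursor of our obstruction is the homology class of the boundary of a lattice polygon reduced modulo $2$, introduced in \cite{Rud13}. In the plane homology is not enough, which is why the definition of a vertex decomposition has two cases; an example is given at the end of the paper.

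\section{Proof of Theorem \ref{ThmWeight}}

Let $\cO\subseteq\R$ be the valuation ring of $\nu$. Fix a real number $a\neq0$ and put $I=a\cO$. It suffices to prove that $P$ has a dissection with all volumes in $I$ if and only if it has a vertex decomposition with all volumes in $I$.

For a finite set $U\subseteq\R^d$, let $X(U)$ be the abstract simplicial complex whose faces are the subsets $A\subseteq U$ such that
\[
\omega(x_0,\dots,x_d)\in I\qquad\text{for all }x_0,\dots,x_d\in A.
\]
Every subset of $U$ contained in a hyperplane is a face. In particular, $X(U)$ contains the $(d-1)$-skeleton of the simplex on $U$, so it is $(d-2)$-connected when $U$ is nonempty. Homology has integer coefficients unless stated otherwise. We will use the identity
\begin{equation}\label{EqCramer}
\sum_{i=0}^r(-1)^i\,\ell(u_i)\det(u_0,\dots,\widehat{u_i},\dots,u_r)=0,
\end{equation}
which holds for any vectors $u_0,\dots,u_r$ of an $r$-dimensional space and any linear form $\ell$.

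\begin{lemma}\label{LemmaHomology}
Let $U'\subseteq U$ be finite subsets of $\R^d$.
\begin{enumerate}
\item For $j\geq d$, we have $H_j(X(U))=0$ with any coefficients.
\item The map $H_{d-1}(X(U'))\to H_{d-1}(X(U))$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
More generally, consider a finite family of vectors $(u_x)_{x\in U}$ in a real vector space $E$ of dimension $r\geq1$ with a volume form $\det$. Let $Z(U)$ be the complex of subsets $A\subseteq U$ such that $\det(u_{x_1},\dots,u_{x_r})\in I$ for all $x_1,\dots,x_r\in A$. We show by induction on $|U|$, for all $r$ at once, that $\widetilde H_j(Z(U))=0$ for $j\geq r-1$, with any coefficients.

If $r=1$, or if all the vectors vanish, then $Z(U)$ is a simplex or is empty, and the claim holds. Otherwise, take a linear form $\ell$ which does not vanish on the whole family, and choose $x\in U$ with $\nu(\ell(u_x))$ minimal. Let $Z'$ be the complex constructed from the images of the vectors $u_y$, $y\neq x$, in the space $E/\R u_x$ with the volume form $\det(u_x,\cdot,\dots,\cdot)$. The link of $x$ in $Z(U)$ is contained in $Z'$. Conversely, if $y_1,\dots,y_r$ belong to a face $A$ of $Z'$, then \eqref{EqCramer} gives
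\[
\det(u_{y_1},\dots,u_{y_r})=\sum_{i=1}^r\pm\frac{\ell(u_{y_i})}{\ell(u_x)}\det(u_x,u_{y_1},\dots,\widehat{u_{y_i}},\dots,u_{y_r})\in I,
\]
because the fractions lie in $\cO$. Hence $A\cup\{x\}$ is a face of $Z(U)$, and $Z'$ is exactly the link of $x$. We obtain an exact sequence
\begin{equation}\label{EqLink}
\widetilde H_j(Z')\to\widetilde H_j(Z(U\setminus\{x\}))\to\widetilde H_j(Z(U))\to\widetilde H_{j-1}(Z').
\end{equation}
For $j\geq r-1$, its second and fourth terms vanish by induction, and the claim follows.

For the vectors $u_x=(1,x)\in\R^{d+1}$ we have $Z(U)=X(U)$, which proves (i). In this case we can take $\ell$ to be the first coordinate, and then \emph{every} $x\in U$ is an admissible choice. Since $\widetilde H_{d-1}(Z')=0$, the sequence \eqref{EqLink} proves (ii) for $U'=U\setminus\{x\}$. The general case follows by removing points one at a time.
\end{proof}

Next we relate chains to dissections. A \emph{chain in $\R^d$} is an integer combination of oriented abstract simplices $[x_0,\dots,x_k]$ with $x_i\in\R^d$; a symbol with a repeated vertex is zero. A chain is \emph{degenerate} if each of its simplices has affinely dependent vertices. The \emph{density} $\rho(c)$ of a $d$-chain $c$ is a function on $\R^d$, considered up to null sets. It depends linearly on $c$, and $\rho([x_0,\dots,x_d])$ is the indicator function of the convex hull of $x_0,\dots,x_d$ multiplied by the sign of $\omega(x_0,\dots,x_d)$. The following fact is standard in the theory of scissors congruence (see \cite[Chapter 2]{Dup01}).

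\begin{lemma}\label{LemmaDensity}
A $d$-chain $c$ in $\R^d$ has density zero if and only if $\partial c=\partial e$ for some degenerate $d$-chain $e$.
\end{lemma}

\begin{proof}
We use induction on $d$. On a line, the jumps of $\rho(c)$ are, up to sign, the coefficients of $\partial c$, so the statement is clear. Let $d\geq2$. For an oriented hyperplane $H$, let $z_H$ be the part of $\partial c$ formed by the simplices which span $H$. The jump of $\rho(c)$ across $H$ equals, up to sign, the density of $z_H$ in $H$. Indeed, this is evident if $c$ is a nondegenerate simplex. If $c$ is a degenerate simplex, then either $z_H=0$, or $\partial c$ is a cycle in $H$ and has density zero by induction. Since $\rho(c)$ is piecewise constant with bounded support, it vanishes if and only if every $z_H$ has density zero. In particular, cycles have density zero, which proves the ``if'' part.

Suppose that $\rho(c)=0$. For each $H$ with $z_H\neq0$, the induction hypothesis gives a degenerate $(d-1)$-chain $e_H$ in $H$ such that $z_H-e_H$ is a cycle. This cycle bounds its cone with apex in $H$, which is degenerate. The remaining cycle $\partial c-\sum_H(z_H-e_H)$ is degenerate, and so is any cone over it. The sum of these cones is the required chain $e$.
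\end{proof}

Let $c_P$ be the sum of the positively oriented $d$-simplices of $\Delta$. Then $z_P=\partial c_P$ is the fundamental cycle of the boundary complex $\partial\Delta$, which is a subcomplex of $X(S)$.

Suppose that $\one_P$ is an integer combination of indicator functions of simplices with volumes in $I$. Then $\one_P=\rho(c)$ for a chain $c$ made of these simplices. By Lemma~\ref{LemmaDensity}, we have $z_P=\partial(c+e)$ with $e$ degenerate. Thus $z_P$ bounds in $X(U)$ for some finite $U\supseteq S$, and Lemma~\ref{LemmaHomology}(ii) shows that
\begin{equation}\label{EqBounds}
z_P=\partial c'\quad\text{for a $d$-chain $c'$ of }X(S).
\end{equation}
By Lemma~\ref{LemmaDensity} again, $\rho(c')=\one_P$. Therefore, for $d\geq3$, a dissection with volumes in $I$ gives a vertex decomposition with volumes in $I$.

For $d=2$ we need a finer argument. Call a cyclic sequence $(y_1,\dots,y_n)$ of points of $\R^2$, not necessarily distinct, \emph{fillable} if $n\leq2$, or if a convex $n$-gon has a triangulation by diagonals such that $\omega(y_i,y_j,y_k)\in I$ for each of its triangles $ijk$.

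\begin{lemma}\label{LemmaFillable}
Let $x,y,z$ be consecutive terms of a cyclic sequence of length at least three, with $\omega(x,y,z)\in I$. The sequence is fillable if and only if the sequence obtained by deleting the term $y$ is fillable.
\end{lemma}

\begin{proof}
First we show, by induction on $k$, that a cyclic sequence $(u_1,\dots,u_k)$ is fillable whenever $\det(u_i,u_{i+1})\in I$ for all $i\in\Z/k\Z$. We may assume that $k\geq3$ and that some linear form $\ell$ does not vanish on all the $u_i$. Choose $i$ with $\nu(\ell(u_i))$ minimal. By \eqref{EqCramer}, we have $\det(u_{i-1},u_{i+1})\in I$. So the induction hypothesis applies to the sequence without $u_i$, and we can add the triangle $u_{i-1}u_iu_{i+1}$, since
\[
\omega(u_{i-1},u_i,u_{i+1})=\det(u_{i-1},u_i)+\det(u_i,u_{i+1})-\det(u_{i-1},u_{i+1})\in I.
\]

Now suppose that the longer sequence in the lemma is fillable, and place the origin at $y$. The triangles at the term $y$ form a fan $yu_1u_2,\dots,yu_{k-1}u_k$ with $u_1=x$ and $u_k=z$. As $\omega(x,y,z)\in I$, the cyclic sequence $(u_1,\dots,u_k)$ satisfies the condition above. Replacing the fan by a filling of this sequence, we fill the shorter sequence. For the converse, add the triangle $xyz$.
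\end{proof}

Take a dissection of a polygon $P$ with volumes in $I$, and let $U$ be the set of all vertices of its triangles. The sides of the triangles, cut at the points of $U$, form a graph $G\subseteq X(U)$, and $P$ is obtained from $G$ by attaching one cell for each triangle. The points of $U$ on any line form a face of $X(U)$, and so do the three vertices of each triangle. Hence the boundary of each cell is contractible in $X(U)$, and the inclusion of $G$ extends to a map $P\to X(U)$. It follows that the closed edge path $(x_1,\dots,x_n)$ through the vertices of $P$ is contractible in $X(U)$.

By the edge-path description of the fundamental group, this path can be reduced to a point by inserting and deleting terms which span a face together with their two neighbors. By Lemma~\ref{LemmaFillable}, the sequence $(x_1,\dots,x_n)$ is fillable. In other words, $P$ has a vertex decomposition with volumes in $I$.

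It remains to pass from vertex decompositions to dissections. Put $\Delta_0=\Delta$, and let $\Delta_{r+1}$ be the barycentric subdivision of $\Delta_r$ relative to $\partial\Delta$: the simplices of $\partial\Delta$ are left intact, and every other simplex is replaced by the cone from its barycenter over its subdivided boundary. Zeeman's relative simplicial approximation theorem (\cite{Zee64}) states that if a continuous map from $P$ to a finite complex is simplicial on $\partial\Delta$, then, for some $r$, it is homotopic relative to $\partial\Delta$ to a simplicial map defined on $\Delta_r$.

\begin{lemma}\label{LemmaMap}
Suppose that $P$ has a vertex decomposition with volumes in $I$. Then, for all sufficiently large $r$, the inclusion $\partial\Delta\to X(S)$ extends to a simplicial map $g\colon\Delta_r\to X(S)$.
\end{lemma}

\begin{proof}
The inclusion is null-homotopic. For $d=2$, the vertex decomposition itself is a disk which contracts it. For $d\geq3$, this follows from \eqref{EqBounds} and the Hurewicz theorem, because $\partial P$ is a $(d-1)$-sphere and $X(S)$ is $(d-2)$-connected. So the inclusion extends continuously to the ball $P$, and Zeeman's theorem gives $g$ for one value of $r$. To pass from $r$ to $r+1$, compose $g$ with a simplicial map $\Delta_{r+1}\to\Delta_r$ which fixes the old vertices and sends each new barycenter to a vertex of its simplex.
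\end{proof}

Let us move each interior vertex $v$ of $\Delta_r$ to a point $x_v$, keeping $x_v=v$ on the boundary. If the displacements are small enough, the resulting simplices form a dissection of $P$. Indeed, they remain positively oriented, and their sum is a chain with boundary $z_P$, which has density $\one_P$ by Lemma~\ref{LemmaDensity}.

Take $g$ from Lemma~\ref{LemmaMap}. For each $d$-simplex $v_0\dots v_d$ of $\Delta_r$, the expression
\[
\omega\bigl(g(v_0)+h_0,\dots,g(v_d)+h_d\bigr)
\]
is a polynomial in the coordinates of $h_0,\dots,h_d$ with constant term in $I$. Choose a nonzero $b\in\cO$ whose products with all coefficients of these finitely many polynomials lie in $I$. The ring $\cO$ contains $2/3$ or $3/2$, hence it contains $\Z[1/3]$ or $\Z[1/2]$, and so $b\cO$ is dense in $\R$. For each interior vertex $v$, we can therefore choose $x_v\in g(v)+(b\cO)^d$ as close to $v$ as we wish. This gives a dissection with all volumes in $I$, and Theorem~\ref{ThmWeight} is proved.

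\section{Proof of Theorem \ref{ThmSpectrum}}

After a dilation, we have $S\subseteq\Z^d$. For a vertex decomposition $D$, let $W(D)$ be the greatest common divisor of the integers $\Vol T$ with $T\in D$. Since $\Vol P$ is an integer combination of them, $n(D)=\Vol P/W(D)$. Hence
\begin{equation}\label{EqIndex}
n(P)=\frac{\Vol P}{W},\qquad\text{where }W=\operatorname{lcm}_D W(D).
\end{equation}
For each prime $p$, extend $\nu_p$ to $\R$. The maximal weight of a vertex decomposition with respect to this valuation is $\nu_p(W)$. If $P$ has an equidissection of size $N$, then Theorem~\ref{ThmWeight} gives $\nu_p(\Vol P/N)\leq\nu_p(W)$, that is, $\nu_p(N)\geq\nu_p(n(P))$. As this holds for all $p$, the number $n(P)$ divides $N$.

For the converse, we need fine lattices of every large index.

\begin{lemma}\label{LemmaLattice}
For every $\varepsilon>0$ and every sufficiently large integer $k$, there is a lattice $L_k$ containing $\Z^d$ with index $k$ such that every point of $\R^d$ is within distance $\varepsilon$ of $L_k$.
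\end{lemma}

\begin{proof}
Put $b=\lfloor k^{1/d}\rfloor$, $u=(1,b,\dots,b^{d-1})$ and $L_k=\Z^d+\Z\,u/k$. The index is $k$. Given $y\in[0,1)^d$, let $t=\sum_{i=1}^d\lfloor by_i\rfloor b^{-i}$. The fractional part of $b^{i-1}t$ differs from $y_i$ by at most $1/b$. Rounding $t$ to a multiple of $1/k$ changes each coordinate of $tu$ by at most $b^{d-1}/k\leq1/b$. Thus some point of $L_k$ differs from $y$ by at most $2/b$ in each coordinate.
\end{proof}

For each prime $p$ dividing $W$, apply Lemma~\ref{LemmaMap} with $\nu=\nu_p$ and $I=W\cO$. We obtain maps $g_p$, which we may take to be defined on the same complex $\Delta_r$. By the Chinese remainder theorem, we can assign to each vertex $v$ of $\Delta_r$ a point $g(v)\in\Z^d$ so that $g(v)=v$ on the boundary and
\[
g(v)\equiv g_p(v)\pmod{p^{\nu_p(W)}}\qquad\text{for all }p\mid W.
\]
Then $W$ divides $\omega(g(v_0),\dots,g(v_d))$ for every $d$-simplex $v_0\dots v_d$ of $\Delta_r$.

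Let $k$ be sufficiently large. By Lemma~\ref{LemmaLattice}, we can move each interior vertex $v$ to a point
\[
x_v\in g(v)+WL_k
\]
so close to $v$ that we get a dissection of $P$, as in the previous section. In coordinates with respect to a basis of $L_k$, the function $k\omega$ is a polynomial with integer coefficients. Consequently,
\[
k\,\omega(x_{v_0},\dots,x_{v_d})\equiv k\,\omega(g(v_0),\dots,g(v_d))\equiv0\pmod W.
\]
Every simplex of the dissection thus has volume $jW/k$ for some positive integer $j$. Dividing one of its edges into $j$ equal parts, we cut it into $j$ simplices of volume $W/k$. The result is an equidissection with rational vertices, of size $k\Vol P/W=k\,n(P)$. Theorem~\ref{ThmSpectrum} follows.

The argument is effective. The number $W$ is found by linear algebra over $\Z$ or by listing triangulations, and $r$ and the maps $g_p$ are found by a search which is known to terminate. They give an explicit threshold for $k$. For each of the finitely many remaining sizes $N$, the assertion that $P$ is a union of $N$ simplices of volume $\Vol P/N$ is a first-order sentence about real numbers, so it is decidable by Tarski's theorem. Hence the set of all sizes of equidissections of a rational polytope can be computed.

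\section{Proof of Theorem \ref{ThmSymmetric}}

Let $\sigma(x)=-x$, and keep the notation $I$ and $X(U)$ from the proof of Theorem~\ref{ThmWeight}. The case of even dimension relies on the following lemma. Its proof is a version of the localization argument of Smith theory (see \cite[Section VII.10]{Bro82}). We use the Smith--Floyd inequality (\cite[Theorem III.4.1]{Bre72}): if $Y$ is the fixed set of a simplicial involution of a finite complex $X$, then
\[
\sum_{j\geq m}\dim H_j(Y;\F_2)\leq\sum_{j\geq m}\dim H_j(X;\F_2)\qquad\text{for every }m\geq0.
\]

\begin{lemma}\label{LemmaSmith}
Let $d$ be even, and let $U\subseteq\R^d$ be a finite set with $\sigma U=U$ and $0\in U$. If $h\in H_{d-1}(X(U))$ satisfies $h+\sigma h=0$, then $h=h'-\sigma h'$ for some $h'\in H_{d-1}(X(U))$.
\end{lemma}

\begin{proof}
Let $X$ be the barycentric subdivision of $X(U)$. The fixed set of $\sigma$ is a subcomplex $Y\subseteq X$, and $\sigma$ permutes the simplices outside $Y$ freely. The complex $Y$ is the barycentric subdivision of a complex $Y_0$, whose vertices are the orbits $\{x,-x\}\subseteq U$ and whose faces are the sets of orbits with union in $X(U)$. Any $d-1$ orbits lie in a hyperplane through $0$. So $Y_0$ contains the cone with apex $\{0\}$ over its $(d-2)$-skeleton, and $\widetilde H_j(Y;\F_2)=0$ for $j\leq d-2$. The same holds for $j\geq d$, by Lemma~\ref{LemmaHomology}(i) and the Smith--Floyd inequality. Since $d$ is even,
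\begin{equation}\label{EqEven}
\widetilde H_j(Y;\F_2)=0\quad\text{for all even }j.
\end{equation}

Let $C=\bigoplus_{j\geq-1}C_j$ be the augmented integral chain complex of $X$, and let $C(Y)\subseteq C$ be that of $Y$. Define $\theta\colon C\to C$ by
\[
\theta c=\partial c+(-1)^j\sigma c\qquad\text{for }c\in C_j.
\]
Then $\theta^2=1$. We claim that every $u=\sum u_j\in C$ with $\theta u=u$ has the form $b+\theta b$.

If $u\notin C(Y)$, take the largest $j$ with $u_j\notin C(Y)$. Modulo $C(Y)$ we have $u_j\equiv(-1)^j\sigma u_j$. As the action outside $Y$ is free, $u_j\equiv b_j+(-1)^j\sigma b_j$ for some $b_j\in C_j$. We subtract $b_j+\theta b_j$ from $u$ and repeat, until $u\in C(Y)$. Now write $u=u_{\rm ev}+u_{\rm odd}$ according to the parity of the degree. Since $\sigma$ acts trivially on $C(Y)$, the equation $\theta u=u$ gives $\partial u_{\rm ev}=2u_{\rm odd}$. By \eqref{EqEven}, there are chains $b_{\rm ev},b_{\rm odd}\in C(Y)$ of the indicated parities with $u_{\rm ev}=2b_{\rm ev}+\partial b_{\rm odd}$. Then $u_{\rm odd}=\partial b_{\rm ev}$, so $u=(1+\theta)(b_{\rm ev}+b_{\rm odd})$. The claim is proved.

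Represent $h$ by a cycle $u_{d-1}\in C_{d-1}$, and choose $u_d,u_{d+1},\dots$ successively so that
\[
\partial u_{j+1}=u_j-(-1)^j\sigma u_j\qquad\text{for }j\geq d-1.
\]
For $j=d-1$, this is possible because $h+\sigma h=0$. For $j\geq d$, the right-hand side is a cycle by the preceding equation, so it bounds by Lemma~\ref{LemmaHomology}(i). The finite sum $u=\sum_{j\geq d-1}u_j$ satisfies $\theta u=u$, and therefore $u=b+\theta b$ for some $b\in C$.

Suppose that the lowest nonzero component $b_j$ of $b$ has degree $j\leq d-1$. Comparing components of degree $j-1$, we see that $b_j$ is a cycle. If $j\leq d-2$, then $b_j=\partial e$ with $e\in C_{j+1}$, because $X$ is $(d-2)$-connected. Replacing $b$ by $b+e-\theta e$ removes this component and does not change $b+\theta b$. Thus we may assume that $b_j=0$ for $j\leq d-2$ and that $b_{d-1}$ is a cycle. In degree $d-1$ we get $u_{d-1}=b_{d-1}-\sigma b_{d-1}+\partial b_d$, so we can take $h'=[b_{d-1}]$.
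\end{proof}

Let $d$ be even, and suppose that $P=\sigma P$ is dissected into $N$ simplices of volume $a$. Let $\nu$ extend $\nu_2$, and put $I=a\cO$. Cut $P$ in half by a hyperplane through the origin. Let $c_+$ be a $d$-chain whose density is the indicator function of one half, and put $z=\partial c_+$. Since $\sigma$ preserves orientation, $\rho(c_++\sigma c_+)=\one_P$. Comparing this chain with the dissection by Lemma~\ref{LemmaDensity}, we find that $z+\sigma z$ bounds in $X(U)$ for some finite set $U$. We may assume that $U$ is symmetric and contains $0$ and the vertices of $z$. By Lemma~\ref{LemmaSmith}, we have $[z]=h'-\sigma h'$.

Extend $\omega$ linearly to $d$-chains. Every $(d-1)$-cycle of $X(U)$ is the boundary of a $d$-chain $c$ in $\R^d$, and we define
\[
\varphi\colon H_{d-1}(X(U))\to\R/I,\qquad\varphi([\partial c])=\omega(c)\bmod I.
\]
This map is well defined: $\omega(c)=d!\int\rho(c)$ vanishes on cycles by Lemma~\ref{LemmaDensity}, and it lies in $I$ for chains of $X(U)$. As $d$ is even, $\varphi$ is invariant under $\sigma$, and hence $\varphi([z])=0$. This means that $Na/2=\omega(c_+)\in a\cO$, so $N$ is even.

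We turn to the examples. The next lemma is valid for all $d\geq2$.

\begin{lemma}\label{LemmaReduction}
Suppose that $S\subseteq\Z^d$, and let $\pi\colon S\to S$ be a map such that $\pi(x)\equiv x\pmod2$ for all $x$ and $\pi_*z_P=0$. Then $\one_P$ is an integer combination of indicator functions of simplices of even volume with vertices in $S$.
\end{lemma}

\begin{proof}
Order the set $S$, and consider the prism operator
\[
K[x_0,\dots,x_k]=\sum_{i=0}^k(-1)^i[x_0,\dots,x_i,\pi(x_i),\dots,\pi(x_k)]\qquad(x_0<\dots<x_k).
\]
It satisfies $\partial K+K\partial=\pi_*-\mathrm{id}$. So the chain $-Kz_P$ has boundary $z_P$, and its density is $\one_P$. Each of its simplices has two vertices congruent modulo $2$, and hence has even volume.
\end{proof}

Let $d\geq3$ be odd. Take a convex simplicial polytope, symmetric about the origin, with a facet $F$ such that no facet meets both $F$ and $-F$. For $d=3$, the regular icosahedron will do. In general, take the convex hull of $\pm y_1,\dots,\pm y_m$, where the points $y_i$ are generic and sufficiently dense on the unit sphere. Its facets are small, so they contain no antipodal pairs, and by genericity they are simplices.

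Number the vertices $v_1,\dots,v_d$ of $F$ so that $\det(v_1,\dots,v_d)>0$. All these properties survive small symmetric perturbations of the vertices. After a large dilation and such a perturbation, we get a polytope $P$ with $S\subseteq\Z^d$ in which, modulo $4$, each $v_i$ is the $i$-th standard basis vector and every vertex other than $\pm v_1,\dots,\pm v_d$ is zero. Cutting $P$ into cones with apex at the origin, we see that
\[
\Vol P\equiv2\det(v_1,\dots,v_d)\equiv2\pmod4.
\]

Fix a vertex $v_0$ congruent to zero. Put $\pi(\pm v_i)=v_i$ for $1\leq i\leq d$, and $\pi(v)=v_0$ for all other vertices $v$. The cycle $\pi_*z_P$ involves only the points $v_0,\dots,v_d$, so it is a multiple of $\partial[v_0,\dots,v_d]$. Only the facets $F$ and $-F$ contribute to the coefficient of $[v_1,\dots,v_d]$ in it. Since $d$ is odd, they occur in $z_P$ as
\[
[v_1,\dots,v_d]-[-v_1,\dots,-v_d],
\]
and their contributions cancel. Hence $\pi_*z_P=0$. By Lemma~\ref{LemmaReduction}, the number $W$ in \eqref{EqIndex} is even, and so $n(P)$ is odd. Theorem~\ref{ThmSpectrum} now provides an equidissection of $P$ of odd size, and Theorem~\ref{ThmSymmetric} is proved.

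Lemma~\ref{LemmaReduction} also explains why the plane needs its own definition of a vertex decomposition. Label the four points of $\F_2^2$ by $1,2,3,4$, and take a convex lattice decagon whose vertices reduce modulo $2$ to
\[
1,\ 2,\ 3,\ 4,\ 1,\ 3,\ 2,\ 1,\ 4,\ 3,
\]
in this cyclic order. The reduced boundary traverses each of its edges once in each direction, so $\one_P$ is an integer combination of indicator functions of triangles of even volume. However, any three consecutive vertices have distinct residues and therefore span a triangle of odd volume. Every triangulation by diagonals contains such a triangle. By Theorem~\ref{ThmWeight}, every dissection of this decagon contains a triangle $T$ with $\nu_2(\Vol T)\leq0$. No additive invariant of polygons, such as the degree of one of Monsky's colorings on the boundary, can detect this obstruction.

\end{document}
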